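# Periodic Orbit Quantization of the Regular Levels of Mixed Systems to All Orders in ħ

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic orbit quantization rule with a proven error bound is derived for analytic systems with mixed regular-chaotic dynamics and any number of degrees of freedom. It yields the levels that belong to the KAM tori, a finite fraction of the spectrum, to within any prescribed power of $\hbar$, and hence far below the mean level spacing. The number and the period of the orbits grow only as powers of $\ln(1/\hbar)$, and a power of the logarithm is shown to be necessary. The quantum corrections follow from finitely many repetitions of each orbit and stay finite at marginal stability. Levels of the chaotic sea are not covered.

---

Einstein saw in 1917 that the quantization of tori fails when constants of motion are missing [1]. Periodic orbits exist with or without such constants, and it has long been hoped that they could take the place of the tori. The hope is hardest to realize in the generic case, where regular and chaotic motion coexist. This Letter shows that for the regular levels of such a system it can be realized with arbitrary accuracy as $\hbar\to0$.

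The density of states is a sum over periodic orbits both for chaotic [2] and for integrable dynamics [3]. Two difficulties separate these sums from individual levels. First, with $d$ degrees of freedom one needs orbits up to the Heisenberg time, of order $\hbar^{1-d}$ [4]. Second, the leading semiclassical approximation has an error of order $\hbar^2$, which is not small compared with the mean spacing $\hbar^d$ [5].

For mixed systems Main and Wunner [6] found a way around the first difficulty. Building on Ref. [7], they interpolated the parameters of the Berry-Tabor formula between a few pairs of orbits, remnants of broken tori included. Harmonic inversion then gave 106 levels of the hydrogen atom in a magnetic field to a few percent of the spacing. Bifurcating orbits were incorporated later [8]. Periodic orbit data have also been used for leading-order torus quantization, numerically in two and three degrees of freedom [9] and exactly for a class of integrable systems [10]. None of these works bounds the error for a mixed system.

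The second difficulty calls for $\hbar$ corrections. The formulas for isolated orbits [11] become singular for the almost marginal orbits near invariant tori. For the Berry-Tabor formula the first correction was found for the circle billiard [12], and corrections to torus quantization have been written in terms of action-angle variables [13]. Rigorous quasimodes on KAM tori are known [14,15], but their energies are expressed through a normal form and not through orbits.

Here we keep the idea of Ref. [6], interpolation between a small set of orbits, and change what is interpolated. We attach to each orbit an action with $\hbar$ corrections, sample it on a regular grid of frequencies, and obtain the levels by a Legendre transformation. To our knowledge this is the first periodic orbit quantization for mixed systems whose error is proven to vanish in units of the mean spacing. The classical part of the argument rests on the mechanism behind Greene's criterion: orbits near a Diophantine torus are exponentially close to integrable ones [16].

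We consider, in dimensionless units,

$$\hat H=\tfrac12\left(-i\hbar\nabla-A(q)\right)^2+V(q),\qquad q\in\mathbb R^d,\quad d\ge2, \tag{1}$$

with $A$ and $V$ real analytic. The operator is assumed self-adjoint and bounded below, and we work below its essential spectrum.

By a *KAM family* we mean the Cantor family of tori that Popov's KAM theorem [17] provides in some region of phase space. Nothing is assumed about the dynamics elsewhere. Such a family surrounds every analytic Lagrangian torus with Diophantine frequencies and nondegenerate twist. Indeed, within a distance $\rho$ of that torus finitely many Birkhoff steps reduce the perturbation to $O(\rho^5)$. For small $\rho$ this meets the condition of Theorem 1.1 and Corollary 1.2 of Ref. [17] with Diophantine constant $\rho^2$. Islands deep inside a chaotic sea are therefore included.

We use Popov's quantum normal form [15], which states the following. Near a KAM family there are canonical coordinates $(\theta,I)$, with $2\pi I$ the action integrals and $\mu$ the Maslov indices of the tori $I={\rm const}$. The family is $\{I\in\mathcal C\}$, with $\mathcal C$ compact and of positive measure. A Fourier integral operator $W$ associated with these coordinates is microlocally unitary near the family, and there $\hat HW=W\hat P+O(\hbar^\infty)$. On the normalized functions $e_n\propto e^{i(n+\mu/4)\cdot\theta}$, $n\in\mathbb Z^d$, one has $\hat Pe_n=P(\theta,I_n)e_n$, where $I_n=\hbar(n+\mu/4)$ and

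$$P\sim K+R,\qquad K=K_0(I)+\sum_{j\ge2}\hbar^jK_j(I),\qquad R=\sum_{j\ge0}\hbar^jR_j(\theta,I). \tag{2}$$

Here $K_0+R_0$ is the classical Hamiltonian $H$, the $K_j$ are real, and $\nabla K_0$ is a diffeomorphism near $\mathcal C$. The $R_j$ vanish with all their derivatives for $I\in\mathcal C$. Each $K_j$ and $R_j$ is of Gevrey class $s$, i.e., its derivatives of order $k$ are bounded by $C^{k+1}k!^s$. The index $s>1$ does not depend on $j$.

At a distance $\delta$ from $\mathcal C$, Taylor's formula bounds any fixed derivative of $R_j$ by $C^{k+1}k!^{s-1}\delta^k$ for every $k$. The best $k$ gives

$$|\partial^\alpha R_j|\le C\exp\left(-c\,\delta^{-1/(s-1)}\right). \tag{3}$$

Throughout, $C$ and $c$ are positive constants independent of $\hbar$ and of the orbit. We also need the Legendre transform of $K$, as a formal series in $\hbar$:

$$\beta(\omega)=\operatorname*{stat}_I\,[\omega\cdot I-K(I)]=\beta_0(\omega)+\sum_{j\ge2}\hbar^j\beta_j(\omega). \tag{4}$$

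On the tori, $\beta_0$ is the mean Lagrangian familiar from Mather's theory [18]. The functions $K$, $R$, $\beta$ and the operator $W$ enter only the proof, and none of them has to be computed.

We now describe the quantization rule. Fix $b>s$ and put

$$L=\lceil\ln(1/\hbar)\rceil,\qquad T=L^b. \tag{5}$$

For a torus of the family with frequency $\omega^*$, let $m^*$ be an integer vector nearest to $T\omega^*/2\pi$. Let $Q$ be the cube with center $2\pi m^*/T$ and half-width $2\pi L/T$. It contains $(2L+1)^d$ grid points $\omega_m=2\pi m/T$, $m\in\mathbb Z^d$.

For each grid point choose *any one* orbit of period $T$ and winding numbers $m$ that passes within $C_0L/T$ of the family, where $C_0$ is a fixed, sufficiently large constant. We show below that such orbits exist. They may be stable or unstable and need not be primitive. The whole family requires $O(T^d)$ orbits.

Let $z(t)$ be such an orbit, $M(t)$ its linearized flow, and $S_0=\oint(p\cdot dq-H\,dt)$ its action. For a fixed orbit, the standard coherent state at $z=z(0)$ returns after $r$ periods with the asymptotic amplitude [19]

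$$\langle z|e^{-irT\hat H/\hbar}|z\rangle\sim e^{irS_0/\hbar}\,D_r^{-1/2}\exp\sum_{j\ge1}\hbar^ja_j(r). \tag{6}$$

Here $D_r=\det Z_r$, and $Z_r=\frac12[M_{qq}+M_{pp}+i(M_{qp}-M_{pq})]$ is formed from the blocks of $M(rT)$.

The $a_j$ are classical quantities. Let $\zeta=(q,p)$ be quantized with $\hbar=1$, and let $|0\rangle$ be the oscillator ground state. Let $\hat V_k(t)$ be the Weyl quantization of the Taylor term $H^{(k)}(z(t))[M(t)\zeta]^k/k!$, and $\hat M$ the metaplectic operator of $M(rT)$. With $\langle X\rangle=\langle0|\hat MX|0\rangle/\langle0|\hat M|0\rangle$, Dyson's time-ordered series reads

$$\exp\sum_{j\ge1}\hbar^ja_j(r)=\Big\langle\mathcal T\exp\Big(-i\sum_{k\ge3}\hbar^{k/2-1}\int_0^{rT}\hat V_k\,dt\Big)\Big\rangle. \tag{7}$$

In particular,

$$a_1(r)=-i\int_0^{rT}\langle\hat V_4(t)\rangle\,dt-\int_0^{rT}\!dt\int_0^t\!dt'\,\langle\hat V_3(t)\hat V_3(t')\rangle .$$

Wick's theorem turns these expressions into integrals along the orbit. The contractions are polynomials in the entries of $M$ and $Z_r^{-1}$. For any symplectic matrix $Z_rZ_r^\dagger\ge1$, so $\|Z_r^{-1}\|\le1$ whatever the stability of the orbit.

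We define the corrections to the action by $S_1=0$ and, for $j\ge1$,

$$S_{j+1}={\rm Im}\;\frac{\displaystyle\sum_{r=0}^{\nu}(-1)^r\binom{\nu}{r}D_r^{3j}\,a_j(r)}{\displaystyle\sum_{r=0}^{\nu}(-1)^r\binom{\nu}{r}D_r^{3j}\,r},\qquad \nu=3jd+1. \tag{8}$$

For $d=2$ the first correction thus uses seven repetitions of the orbit.

Finally, fix an order $N\ge1$. Let $B$ be the polynomial of degree at most $2L$ in each variable that takes the values

$$B(\omega_m)=\frac1T\sum_{j=0}^N\hbar^jS_j(m) \tag{9}$$

at the grid points of $Q$. The semiclassical levels are

$$E_n^{\rm po}=\operatorname*{stat}_{\omega\in Q}\,\big[\hbar\,\omega\cdot(n+\mu/4)-B(\omega)\big]. \tag{10}$$

Our main result is the following.

*Let $\hbar$ be small enough. For every $n$ with ${\rm dist}(I_n,\mathcal C)\le1/T$, take the cube $Q$ of a torus of the family nearest to $I_n$. Then the stationary point in Eq. (10) exists and is unique. These $n$ can be assigned one-to-one to eigenvalues $E_{k(n)}$ of $\hat H$, counted with multiplicity, so that*

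$$|E_n^{\rm po}-E_{k(n)}|\le C_N\,\hbar^{N+1}. \tag{11}$$

*Their number is $(2\pi\hbar)^{-d}[\mathcal V+o(1)]$, where $\mathcal V$ is the phase space volume of the family.*

For $N=1$ only the classical actions enter. For $N\ge d$ the error vanishes in units of the mean spacing. The same orbits serve for all $N$.

The proof has four steps. We write $O(\varepsilon)$ for quantities that decay faster than $e^{-CL}$ for every $C$, uniformly in the orbit. They are smaller than any power of $\hbar$, and remain so when multiplied by $e^{CL}$ or by powers of $T$. Since $(b-1)/(s-1)>1$, Eq. (3) shows that every fixed derivative of $R_j$ is $O(\varepsilon)$ within a distance $CL/T$ of $\mathcal C$.

The first step concerns the classical orbits. In this neighborhood, and for times up to a fixed multiple of $T$, Hamilton's equations give

$$I(t)=I(0)+O(\varepsilon),\qquad\theta(t)=\theta(0)+t\,\nabla K_0(I(0))+O(\varepsilon). \tag{12}$$

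The matrix of the linearized equations differs by $O(\varepsilon)$ from that of the shear $(\delta\theta,\delta I)\mapsto(\delta\theta+tK_0''\delta I,\delta I)$. The shear grows only linearly in time. By Duhamel's formula the linearized flow therefore equals the shear up to $O(\varepsilon)$.

Define $J_m$ by $\nabla K_0(J_m)=\omega_m$. It lies within $CL/T$ of $\mathcal C$. Existence of the orbit follows from the Birkhoff-Lewis argument [20]. For initial action $J_m$ the condition $\theta(T)=\theta(0)+2\pi m$ holds up to $O(\varepsilon)$, and $\partial\theta(T)/\partial I(0)=TK_0''+O(\varepsilon)$. Hence for each $\theta(0)$ the condition has a locally unique solution $I(0)=J_m+O(\varepsilon)$, smooth and periodic in $\theta(0)$. The action of this trajectory is a function on the torus with differential $[I(T)-I(0)]\cdot d\theta(0)$. At its maximum the trajectory closes.

Conversely, Eq. (12) forces $I(t)=J_m+O(\varepsilon)$ on every orbit that we are allowed to choose. Its action is therefore $S_0=2\pi m\cdot J_m-TK_0(J_m)+O(\varepsilon)$. This is the case $j=0$ of

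$$S_j(m)=T\beta_j(\omega_m)+O(\varepsilon). \tag{13}$$

The second step proves Eq. (13) for $j\ge2$. In this step the orbit is held fixed and $\hbar$ is only an expansion parameter. We use Eq. (6) to identify coefficients, and never need its remainder for long times.

By Eq. (2), the amplitude (6) has the same expansion as $\langle\phi|e^{-irT\hat P/\hbar}|\phi\rangle$, with $\phi=W^*|z\rangle$. By stationary phase, $\phi$ is a Gaussian packet multiplied by a series $1+\sum_{k\ge1}\hbar^{k/2}p_k$. Here $p_k$ is a polynomial in the scaled displacement, of degree at most $3k$ and of the parity of $k$. Since $W$ is fixed, the coefficients of $p_k$, the width matrix and its inverse are bounded uniformly in $z$.

Now apply Dyson's series to $\hat P$. Passing to its Weyl symbol only adds derivatives of the $R_l$ to $R$. We find that $a_j(r)$ is a polynomial in the following quantities:

- the data of the packet $\phi$;
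- the entries of $Z_r^{-1}$ and of the linearized flow at time $rT$;
- iterated time integrals of products of the linearized flow and of derivatives of $K_l+R_l$ along the orbit.

For $r\le\nu$ each of them is bounded by a power of $T$. Set $R=0$ and move the center of the packet to the action $J_m$, keeping its shape. By the first step each quantity changes by $O(\varepsilon)$. For $Z_r^{-1}$ this holds because its norm is at most one both before and after the change. Denoting the new coefficients by a superscript $0$, we have

$$a_j(r)=a_j^0(r)+O(\varepsilon),\qquad D_r=D_r^0+O(\varepsilon). \tag{14}$$

For $R=0$ the propagator is diagonal in the action representation, and the packet returns shifted by $2\pi rm$ in $\theta$. Up to a constant Maslov phase the amplitude is

$$\int|\tilde\phi(I)|^2\,e^{irF(I)/\hbar}\,dI,\qquad F(I)=2\pi m\cdot I-TK(I). \tag{15}$$

Put $I=J_m+\sqrt\hbar\,y$. Then

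$$|\tilde\phi|^2\propto\exp\Big[-\tfrac12y\cdot\Gamma^{-1}y+\sum_{k\ge1}\hbar^{k/2}q_k(y)\Big],$$

where $\Gamma$ is uniformly positive definite and $\deg q_k\le3k$. At $\hbar=0$ the function $F$ is stationary at $J_m$. Thus Eq. (15) is a perturbed Gaussian integral with covariance $(\Gamma^{-1}+irTK_0'')^{-1}$, and

$$D_r^0=\det(1+irT\,\Gamma K_0''). \tag{16}$$

This is a polynomial of degree $d$ in $r$, whose leading coefficient has modulus at least $cT^d$.

The coefficient $a_j^0(r)$ is the sum of the connected graphs of order $\hbar^j$. Their vertices are the $q_k$ and the remaining Taylor terms of $irF/\hbar$. A vertex of order $\hbar^{k/2}$ has at most $3k$ legs, so each graph has at most $3j$ lines. Each line is a polynomial in $r$ divided by $D_r^0$. Consequently $(D_r^0)^{3j}a_j^0(r)$ is a *polynomial* in $r$.

Its degree follows from the limit $r\to\infty$ of this rational function. Each line is $O(1/r)$. The vertices from $F$ carry one factor $r$, and the $q_k$ carry none. A connected graph with $v$ vertices has at least $v-1$ lines and is therefore $O(r)$. Only trees with all vertices from $F$ attain this order, and in them the lines may be replaced by $(irTK_0'')^{-1}$.

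These are precisely the tree graphs of $\int e^{irF/\hbar}dI$. Together with the classical term they sum to $ir/\hbar$ times the stationary value of $F$, which is $T\beta(\omega_m)$ by Eq. (4). The unknown shape of the packet has dropped out:

$$a_j^0(r)=irT\beta_{j+1}(\omega_m)+O(1)\qquad(r\to\infty). \tag{17}$$

It follows that $(D_r^0)^{3j}a_j^0(r)$ and $r(D_r^0)^{3j}$ have degree at most $\nu$. Their coefficients of $r^\nu$ are in the ratio $iT\beta_{j+1}(\omega_m)$. The sums in Eq. (8) are $\nu$th finite differences, which extract these coefficients up to the common factor $(-1)^\nu\nu!$. The denominator has modulus at least $cT^{3jd}$, so the errors (14) change the quotient by $O(\varepsilon)$. This proves Eq. (13). The limit $r\to\infty$ was taken only in the integrable model, and the true orbit is followed for just $\nu$ periods.

The third step controls the interpolation. The $\beta_j$ arise from the $K_l$ by differentiation, algebraic operations, inversion and composition, so they are of Gevrey class $s$ [21]. Expand $\beta^{(N)}=\sum_{j\le N}\hbar^j\beta_j$ to degree $2L$ about the center of $Q$. On $Q$ the Taylor remainder and its first two derivatives are bounded by

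$$CT^2\,(2L+1)!^{\,s-1}(CL/T)^{2L+1}\le CT^2\,(C'L^{s-b})^{2L+1}=O(\varepsilon).$$

Interpolation reproduces the Taylor polynomial. By Eq. (13), the difference between $B$ and this polynomial is thus the interpolant of data of size $O(\varepsilon)$.

For $2L+1$ equidistant nodes the $k$th Lagrange polynomial is bounded by $\binom{2L}{k}$ on the whole interval. Interpolation on $Q$ therefore amplifies errors by at most $4^{dL}$. By Markov's inequality each derivative costs a further factor of at most $LT$. Hence

$$\|B-\beta^{(N)}\|_{C^2(Q)}=O(\varepsilon). \tag{18}$$

Now let ${\rm dist}(I_n,\mathcal C)\le1/T$. The point $\nabla K_0(I_n)$ lies within $C/T$ of the center of $Q$, and there the gradient of $\omega\cdot I_n-B(\omega)$ is $O(\hbar^2)$. Throughout $Q$ the Hessian differs by $O(L/T)$ from a constant, uniformly invertible matrix. The gradient is therefore injective on $Q$. By the inverse function theorem it has a zero within $O(\hbar^2)$ of $\nabla K_0(I_n)$.

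The same holds for every convex combination of $B$ and $\beta^{(N)}$. By Eq. (18), the stationary values for $B$ and for $\beta^{(N)}$ then differ by $O(\varepsilon)$. The Legendre transformation (4) is its own inverse, order by order in $\hbar$, and so

$$E_n^{\rm po}=\sum_{j\le N}\hbar^jK_j(I_n)+O(\hbar^{N+1}). \tag{19}$$

The fourth step passes to true eigenvalues by a standard residual argument [22]. There are $O(\hbar^{-d})$ admissible $n$. The states $We_n$ are orthonormal up to $O(\hbar^\infty)$, and $R_j(\theta,I_n)=O(\varepsilon)$. Symmetric orthonormalization gives an isometry $X$ on the span of the $e_n$. With $\hat E={\rm diag}(E_n^{\rm po})$, Eqs. (2) and (19) show that $Y=\hat HX-X\hat E$ has norm $O(\hbar^{N+1})$. Since $X^*Y$ is Hermitian, the operator

$$\hat H'=\hat H-YX^*-XY^*+X(X^*Y)X^* \tag{20}$$

is self-adjoint, and it satisfies $\hat H'X=X\hat E$. All the $E_n^{\rm po}$ are thus exact eigenvalues of $\hat H'$, with their multiplicities. The difference $\hat H'-\hat H$ has finite rank and norm at most $3\|Y\|$, so the min-max principle gives Eq. (11).

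Lastly, the cubes of side $\hbar$ around the admissible $I_n$ cover $\mathcal C$ and lie within $2/T$ of it. Their total volume therefore tends to $|\mathcal C|=\mathcal V/(2\pi)^d$. This completes the proof.

No state that lives on the family is missed. An eigenfunction $\psi$ with energy $E$ obeys $(\hat E-E)X^*\psi=-Y^*\psi$. Hence $E$ is within $C\hbar^{N+1}/\|X^*\psi\|$ of one of the levels (10).

Different families can also be combined. Two Diophantine tori either coincide or are disjoint, since each is the closure of any of its trajectories. Finitely many families can therefore be made disjoint, with arbitrarily small loss of volume, by passing to compact subsets of their actions. Their states are then orthogonal up to $O(\hbar^\infty)$, and the fourth step applies to all of them at once. By Weyl's law, the fraction of levels obtained in an energy window comes arbitrarily close to the fraction of its phase space filled by KAM families.

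Two questions remain. The first is whether much shorter orbits could suffice. Take $H=p^2/2$ on a flat torus, at energies below $1/2$. On an orbit of period at most $T$ the velocity is parallel to an integer vector of length at most $T$. By Siegel's lemma it is orthogonal to one of the $\kappa=O(T^{d/(d-1)})$ integer vectors $k$ with $0<|k|\le CT^{1/(d-1)}$. For a fixed integer $l\ge1$, add to $H$ the polynomial

$$G(p)=\prod_k\left(\frac{k\cdot p}{4|k|}\right)^{2l}.$$

It is exponentially small for complex $|p|\le2$. Thus $H+G$, although not of the form (1), has the normal form (2) with constants independent of $T$. The frequency map $p+\nabla G$ is injective for $|p|\le3/2$ and fixes the planes $k\cdot p=0$ pointwise. The two systems therefore have the same orbits up to period $T$, and agree along them to order $2l-1$.

On the other hand, outside slabs that fill at most half of the unit ball, every $|k\cdot p|/|k|$ exceeds $c/\kappa$. There $G\ge e^{-C\kappa\ln\kappa}$. If $T\le[\ln(1/\hbar)]^a$ with $a<1-1/d$, this exceeds $\hbar$. Since $G\ge0$, the levels are raised on average by at least $c\hbar$, which is far more than their mean spacing. No rule based on derivatives of fixed order along such short orbits can be accurate for both systems. The period (5) is optimal in this sense, up to the value of the exponent.

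The second question is whether the Berry-Tabor sum over remnant tori [6] could supply the complete spectrum as $\hbar\to0$. It cannot. Consider a smooth scaling system with $d=2$. It has $O(w)$ eigenvalues $w_k$ of $w=1/\hbar$ per unit interval. Let $\bar s$ be the scaled action assigned to a broken torus with nonzero Berry-Tabor amplitude. Suppose that the true orbits with actions in a small interval around $\bar s$ are nondegenerate.

Choose a rapidly decreasing function $f$ whose Fourier transform is supported in this interval and selects $\bar s$ alone among the Berry-Tabor actions. The trace formula [23] gives $\sum_kf(w-w_k)=O(1)$. For a sequence $w_k^{\rm sc}$ with the Berry-Tabor density, the same sum has modulus of order $w^{1/2}$. If $w_k^{\rm sc}-w_k$ were $o(w_k^{-1/2})$, the mean value theorem would bound the difference of the two sums by $o(w^{1/2})$, a contradiction. Errors of at least $c\,w^{1/2}$ mean spacings therefore occur infinitely often. The agreement found in Ref. [6] for $w<20$ cannot persist for all levels of such a system.

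In conclusion, we have shown that periodic orbits whose number and period are powers of $\ln(1/\hbar)$ determine the regular levels of a mixed system to all orders in $\hbar$, through the explicit rule (8)–(10). The rule needs no scaling property, no harmonic inversion and no construction of tori, and it holds in any dimension. The result is asymptotic, and we have neither estimated its constants nor tested it numerically. The hydrogen atom with $L_z=0$ studied in Ref. [6] has Coulomb collisions and is not covered by our assumptions as they stand. For the levels of the chaotic sea, a periodic orbit quantization of comparable accuracy remains to be found.

---

[1] A. Einstein, Verh. Dtsch. Phys. Ges. **19**, 82 (1917).

[2] M. C. Gutzwiller, *Chaos in Classical and Quantum Mechanics* (Springer, New York, 1990).

[3] M. V. Berry and M. Tabor, Proc. R. Soc. London A **349**, 101 (1976).

[4] S. Müller and M. Sieber, arXiv:2605.19019.

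[5] T. Prosen and M. Robnik, J. Phys. A **26**, L37 (1993).

[6] J. Main and G. Wunner, Phys. Rev. Lett. **82**, 3038 (1999).

[7] S. Tomsovic, M. Grinberg, and D. Ullmo, Phys. Rev. Lett. **75**, 4346 (1995).

[8] T. Bartsch, J. Main, and G. Wunner, arXiv:nlin/0203033.

[9] G. Tanner, K. T. Hansen, and J. Main, arXiv:chao-dyn/9601009; S. Gekle, J. Main, T. Bartsch, and T. Uzer, arXiv:physics/0610013.

[10] K. Cieliebak and U. Frauenfelder, arXiv:2401.14223.

[11] P. Gaspard and D. Alonso, Phys. Rev. A **47**, R3468 (1993); G. Vattay and P. E. Rosenqvist, Phys. Rev. Lett. **76**, 335 (1996).

[12] K. Weibert, J. Main, and G. Wunner, arXiv:nlin/0005045.

[13] M. Cargo, A. Gracia-Saz, and R. G. Littlejohn, arXiv:math-ph/0507032.

[14] Y. Colin de Verdière, Invent. Math. **43**, 15 (1977); V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, Berlin, 1993).

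[15] G. Popov, Ann. Henri Poincaré **1**, 249 (2000); Mat. Contemp. **26**, 87 (2004). The normal form is restated in Sec. 2 of S. Gomes and A. Hassell, arXiv:1811.11346.

[16] J. M. Greene, J. Math. Phys. **20**, 1183 (1979); R. S. MacKay, Nonlinearity **5**, 161 (1992); C. Falcolini and R. de la Llave, J. Stat. Phys. **67**, 609 (1992); S. Tompaidis, Exp. Math. **5**, 197 (1996).

[17] G. Popov, Ergod. Theory Dyn. Syst. **24**, 1753 (2004); arXiv:math/0305264.

[18] J. N. Mather, Math. Z. **207**, 169 (1991).

[19] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

[20] See, e.g., D. Bernstein and A. Katok, Invent. Math. **88**, 225 (1987).

[21] H. Komatsu, Proc. Japan Acad. Ser. A **55**, 69 (1979).

[22] The argument goes back to W. Kahan; see B. N. Parlett, *The Symmetric Eigenvalue Problem* (Prentice-Hall, Englewood Cliffs, 1980), Chap. 11.

[23] J. J. Duistermaat and V. W. Guillemin, Invent. Math. **29**, 39 (1975).
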